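\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\JB}{{J_{\bullet}}}
\newcommand{\KB}{{K_{\bullet}}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\adX}{\mathcal{X}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\step}{\vskip 3mm}
\newcommand{\hd}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Scattering amplitude annihilators via a Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of N\"utzi and Reiterer on second order
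annihilators of the YM and GR tree amplitudes, which includes a conjecture of
Loebbert, Mojaza and Plefka. In light-cone variables the main operator is a flat
Laplacian, and at each pole it splits into the Laplacians for two smaller amplitudes.
\end{abstract}

%=====================================================================
\section{Introduction}

The tree amplitudes of Yang-Mills theory (YM) and general relativity (GR) can be
written without reference to the spacetime dimension, as rational functions of the
inner products of momenta and polarizations. In this form they satisfy second order
differential equations that come from special conformal transformations.
\step
Loebbert, Mojaza and Plefka \cite{lmp} conjectured such equations for GR and checked
them for up to six legs. N\"utzi and Reiterer \cite{nr} restated them as three
families of differential operators, and proved that these annihilate the YM and GR
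amplitudes with any number of legs. Related symmetries of scalar theories were
later found by Cheung, Mangan and Shen \cite{cms}. To our knowledge, the proof in
\cite{nr} is the only one available. Its central lemma rests on twenty-five families
of Weyl algebra identities that are left to symbolic computation, and its last step
needs a case analysis of gauge invariant polynomials.
Here we prove the same theorem using:
\begin{itemize}
\item A change of variables that turns one of the three families into a flat Laplacian.
\item The product and quotient rules for this Laplacian, in place of the Weyl algebra
identities.
\end{itemize}
Every calculation is done by hand below, and no result of \cite{nr} is assumed.
\step
Let $I$ be a set of $n \geq 3$ legs, cyclically ordered in the case of YM. Let $C(I)$
be the complex vector space of triples $(k,c,e)$ of $I\times I$ matrices that satisfy
\begin{equation}\label{eq:linrel}
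k_{ii}=c_{ii}=e_{ii}=0 \qquad k_{ij}=k_{ji} \qquad e_{ij}=e_{ji} \qquad
\textstyle\sum_i k_{ij}=\sum_i c_{ij}=0
\end{equation}
The entries stand for $k_i\cdot k_j$, $k_i\cdot\eps_j$ and $\eps_i\cdot\eps_j$.
We write $D_{k_{ij}}$, $D_{c_{ij}}$, $D_{e_{ij}}$ for the orthogonal projections of the
partial derivatives onto $C(I)$, see Section \ref{sec:prelim}. Gauge invariance and
homogeneity are expressed by the operators
\begin{align*}
X_i &= \textstyle\sum_j (k_{ji}D_{c_{ji}}+c_{ij}D_{e_{ij}})\\
Y_i &= \textstyle\sum_j (c_{ji}D_{c_{ji}}+e_{ij}D_{e_{ij}})-h\\
Z &= \textstyle\sum_{i,j} (k_{ij}D_{k_{ij}}+c_{ij}D_{c_{ij}})-s
\end{align*}
Here $h=1$, $s=4-n$ for YM and $h=2$, $s=2$ for GR. In both cases
\begin{equation}\label{eq:s}
s=2+(h-2)(n-2)
\end{equation}
The amplitudes are specified by a recursion for their residues, which we recall in
Definition \ref{def:rec}. As in \cite{nr}, solvability of this recursion is a
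hypothesis of the theorem.

\begin{assp}\label{assp}
The recursion in Definition \ref{def:rec} has a solution.
\end{assp}

\begin{theorem}[N\"utzi and Reiterer]\label{theorem:main}
Under Assumption \ref{assp}, for every $n\geq 3$ and $i\in I$, the YM and GR amplitudes
are annihilated by $A_i$, $B_i$ and $C_i=\Ct_i-\frac1n\sum_j\Ct_j$, where
\begin{align*}
A_i &= \textstyle\sum_{j,l}\big(
\tfrac12 k_{jl}D_{c_{ji}}D_{c_{li}}+c_{jl}D_{c_{ji}}D_{e_{li}}
+\tfrac12 e_{jl}D_{e_{ji}}D_{e_{li}}\big)\\[1mm]
B_i &= \textstyle\sum_{j,l}\big(
c_{jl}D_{k_{ij}}D_{e_{il}}+e_{jl}D_{c_{ij}}D_{e_{il}}
+k_{jl}D_{k_{ij}}D_{c_{li}}+c_{lj}D_{c_{ij}}D_{c_{li}}\\
&\qquad\quad
-c_{lj}D_{k_{jl}}D_{e_{ji}}-e_{jl}D_{c_{jl}}D_{e_{ji}}
-k_{jl}D_{k_{jl}}D_{c_{ji}}-c_{jl}D_{c_{ji}}D_{c_{jl}}\big)\\[1mm]
\Ct_i &= \textstyle\sum_{j,l}\big(
\tfrac12 e_{jl}D_{c_{ij}}D_{c_{il}}+c_{lj}D_{k_{il}}D_{c_{ij}}
+\tfrac12 k_{jl}D_{k_{ij}}D_{k_{il}}\\
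&\qquad\quad
-e_{jl}D_{c_{ij}}D_{c_{jl}}-c_{lj}D_{k_{jl}}D_{c_{ij}}
-c_{jl}D_{k_{ji}}D_{c_{jl}}-k_{jl}D_{k_{ji}}D_{k_{jl}}\big)
\end{align*}
\end{theorem}

We now sketch the proof. For $p\in\C^I$ with $\sum_i p_i=0$, set
\[
C_p=\textstyle\sum_i p_iC_i=\sum_i p_i\Ct_i
\]
Regard the $p_i$ as light-cone components of the momenta, and let $v_i$ be the
transverse velocities. Then $2C_p$ becomes the Laplacian
$\Delta=\sum_i p_i^{-1}\p_{v_i}^2$, see Lemma \ref{lemma:lap}.
The argument is an induction on $n$ with two steps, in which $f$ denotes the amplitude:
\begin{enumerate}
\item The function $C_pf$ has no poles. At the pole associated to $I=J\sqcup K$ one has
$\Delta=\Delta_J+\Delta_K$, and the residue is a contraction of two smaller amplitudes.
The product rule and the induction hypothesis dispose of this contraction.
The terms in which a derivative hits the propagator cancel by \eqref{eq:s}.
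\item Hence $C_pf$ is a polynomial of degree $s-2\leq 0$ in the momenta. If $p_i=0$,
it is also gauge invariant in leg $i$, and this forces it to vanish.
Two commutators then give $B_if=0$ and $A_if=0$.
\end{enumerate}
The plan of first excluding poles and then excluding polynomials is taken from
\cite{nr}. So are the commutators, for which we supply a derivation, and the observation
that they allow one to deduce the equations for $A_i$, $B_i$ from those for $C_i$.
The origin of $B_i$, $C_i$ in the special conformal generator is due to \cite{lmp}.
The Galilean form of light-cone kinematics is classical \cite{suss,ks}, and the light-cone
form of the conformal generators is also well known, see \cite{siegel,metsaev}.
What we add is the description of $C_p$ as a Laplacian in Lemma \ref{lemma:lap} and the
resulting treatment of the poles in Lemma \ref{lemma:key}. Since only $C_p$ has to be
examined, the case analysis of polynomials disappears as well.

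%=====================================================================
\section{Preliminaries}\label{sec:prelim}

\hd{Derivatives.}
Let $N(I)\supseteq C(I)$ be defined by \eqref{eq:linrel} with the two conditions on sums
omitted. Its coordinates are the $k_{ij}$, $e_{ij}$ for unordered pairs and the $c_{ij}$
for ordered pairs, with $i\neq j$. Declare them orthonormal, and let $\pi:N(I)\to C(I)$
be the orthogonal projection. Then $D_{k_{ij}}$, $D_{c_{ij}}$, $D_{e_{ij}}$ are the images
under $\pi$ of the unit vectors, viewed as constant vector fields on $C(I)$.
For $i=j$ they are zero by convention. For $i\neq j$ and $a\neq b$,
\begin{equation}\label{eq:dops}
\begin{aligned}
D_{k_{ij}}k_{ab} &= \delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja}
-\tfrac{1}{n-2}(\delta_{ia}+\delta_{ib}+\delta_{ja}+\delta_{jb})+\tfrac{2}{(n-1)(n-2)}\\
D_{c_{ij}}c_{ab} &= (\delta_{ia}-\tfrac{1}{n-1})\delta_{jb}\\
D_{e_{ij}}e_{ab} &= \delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja}
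\end{aligned}
\end{equation}
and mixed derivatives vanish, so these are the operators of \cite{nr}.
To verify \eqref{eq:dops}, note that the right hand sides satisfy \eqref{eq:linrel}, and
that they differ from unit vectors by matrices with off-diagonal entries $k_{ab}=t_a+t_b$
or $c_{ab}=t_b$. Such matrices are orthogonal to $C(I)$. For the same reason,
\begin{equation}\label{eq:dsum}
\textstyle\sum_i D_{k_{ij}}=\sum_i D_{c_{ij}}=0
\end{equation}
By \eqref{eq:dops}, $Y_i+h$ is the Euler operator that counts the degree in the $c_{ji}$
and $e_{ji}$, $j\in I$. Similarly, $Z+s$ counts the degree in the momenta, for which
$k,c,e$ have weights $2,1,0$.
\step
\hd{Symbols.}
We identify a differential operator with its symbol, placing all derivatives to the right
of all coordinates. Products of symbols are commutative. If $L$ is a linear vector field,
then $[L,-]$ acts on symbols as a derivation. If $D$ is a constant vector field, then the
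symbol $DL$ represents $L\circ D$. Therefore
\begin{equation}\label{eq:order}
Lf=\lambda f,\quad\lambda\in\C \qquad\Longrightarrow\qquad (DL)f=(\lambda D+[L,D])f
\end{equation}
\step
\hd{Vectors.}
Let $W$ be the vector space generated by elements $k_i$, $\eps_i$ with the single relation
$\sum_i k_i=0$. It has a symmetric pairing given by
$k_i\cdot k_j=k_{ij}$, $k_i\cdot\eps_j=c_{ij}$, $\eps_i\cdot\eps_j=e_{ij}$.
In particular $k_i^2=k_i\cdot\eps_i=\eps_i^2=0$. Define the $W$-valued symbols
\[
x_i=\textstyle\sum_j(k_jD_{k_{ij}}+\eps_jD_{c_{ij}})
\qquad
y_i=\textstyle\sum_j(k_jD_{c_{ji}}+\eps_jD_{e_{ji}})
\]
They play the role of gradients in $k_i$ and $\eps_i$. The operators of the introduction are
\begin{gather*}
X_i=k_i\cdot y_i \qquad Y_i+h=\eps_i\cdot y_i \qquad
Z+s=\textstyle\sum_j k_j\cdot x_j \qquad A_i=\tfrac12y_i^2\\
B_i=x_i\cdot y_i-\textstyle\sum_j\big((k_j\cdot x_j)D_{c_{ji}}+(\eps_j\cdot x_j)D_{e_{ji}}\big)\\
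\Ct_i=\tfrac12x_i^2-\textstyle\sum_j\big((k_j\cdot x_j)D_{k_{ji}}+(\eps_j\cdot x_j)D_{c_{ij}}\big)
\end{gather*}
The last two combine into the special conformal generator
\begin{equation}\label{eq:G}
G=\sum_j(\Ct_jk_j+B_j\eps_j)
=\sum_j\big(\tfrac12x_j^2\,k_j-(k_j\cdot x_j)x_j+(x_j\cdot y_j)\eps_j-(\eps_j\cdot x_j)y_j\big)
\end{equation}
Given $p$ with $\sum_ip_i=0$, let $w\mapsto w^+$ be the linear form on $W$ with
$k_i^+=p_i$ and $\eps_i^+=0$. Then $C_p=G^+$.
\step
\hd{Laplacians.}
A nondegenerate quadratic form $Q$ on a complex vector space $H$ has a gradient $\nabla$
and a Laplacian $\Delta$. We use $\Delta Q=2\dim H$, and $\nabla Q\cdot\nabla F=2dF$ for $F$
homogeneous of degree $d$. A function is harmonic if $\Delta$ annihilates it.
Identities between rational functions are asserted at points where no denominator vanishes.

%=====================================================================
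\section{Kinematic variables}\label{sec:kinematic}

In this section we parametrize $C(I)$ so that $C_p$ becomes a Laplacian.
Fix $p$ with $\sum_ip_i=0$ and all $p_i\neq0$. Let $V=\C^m$ with its standard bilinear
product, for some $m\geq 2n$. On triples $w=(w^+,w^\perp,w^-)\in\C\oplus V\oplus\C$ use the product
\begin{equation}\label{eq:lc}
w_1\cdot w_2=w_1^\perp\cdot w_2^\perp+w_1^+w_2^-+w_1^-w_2^+
\end{equation}
To $v,\eta\in V^I$ associate the vectors
\begin{equation}\label{eq:vec}
k_i=p_i\,(1,\,v_i,\,-\tfrac12v_i^2)
\qquad
\eps_i=(0,\,\eta_i,\,-v_i\cdot\eta_i)
\end{equation}
They satisfy $k_i^2=k_i\cdot\eps_i=0$ and $\eps_i^2=\eta_i^2$. Their products for $i\neq j$ are
\[
k_{ij}=-\tfrac12p_ip_j(v_i-v_j)^2
\qquad
c_{ij}=p_i(v_i-v_j)\cdot\eta_j
\qquad
e_{ij}=\eta_i\cdot\eta_j
\]
These products define a point $\Gamma(v,\eta)\in N(I)$, which is unchanged by a common
translation of the $v_i$. By an \emph{invariant} we mean a linear combination of the entries
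of $\Gamma$. By polarization, every product of two of the vectors $v_a-v_b$, $\eta_j$ is an
invariant, except for the squares $\eta_j^2$.

\begin{definition}
Set $\phi=\pi\circ\Gamma$ and
\[
H=\{v\in V^I\mid \textstyle\sum_ip_iv_i=0\}/\text{translations}
\qquad
Q=\textstyle\sum_ip_iv_i^2
\]
A point $(v,\eta)\in H\times V^I$ is called \emph{on shell} if $Q=0$ and $\eta_i^2=0$ for all $i$.
\end{definition}

In $V^I$ the translations form an isotropic subspace for $Q$, with orthogonal space
$\sum_ip_iv_i=0$. So $Q$ is nondegenerate on $H$, and $\dim H=(n-2)m$. Moreover, $V^I$ is
isometric to the orthogonal sum of $H$ and a hyperbolic space, and each term in the Laplacian
of the latter contains a derivative along a translation. Hence the Laplacian of $H$ can be
computed on translation invariant functions as
\[
\Delta=\textstyle\sum_ip_i^{-1}\p_{v_i}^2
\]
For $v\in H$ we have $\sum_ik_i=(0,0,-\tfrac12Q)$, so $\sum_ik_{ij}=-\tfrac12p_jQ$ and
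$\sum_ic_{ij}=0$. The difference $\Gamma-\phi$ depends linearly on these sums. Therefore
\begin{equation}\label{eq:gamma}
\Gamma=\phi+Q\,\Gamma_0 \qquad\text{on $H\times V^I$, with a constant $\Gamma_0\in N(I)$}
\end{equation}
On shell, $\Gamma=\phi$ and the vectors \eqref{eq:vec} realize the pairing on $W$ at the point $\phi$.

\begin{lemma}\label{lemma:lap}
The map $\phi:H\times V^I\to C(I)$ has the following properties:
\begin{itemize}
\item[(a)] It maps the set of on-shell points onto $C(I)$.
\item[(b)] The invariants that are harmonic in $v$ are exactly the functions $\ell\circ\phi$
with $\ell$ linear.
\item[(c)] For every rational function $f$ on $C(I)$,
\[
\Delta(f\circ\phi)=2(C_pf)\circ\phi \qquad\text{on shell}
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) A point of $C(I)$ gives a symmetric bilinear form on $W_0=\{w\in W\mid w^+=0\}$.
Since $\dim W_0\leq m$, diagonalizing this form yields a linear map $\iota:W_0\to V$ that
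preserves products. Fix $o\in I$ and put $v_i=\iota(k_i/p_i-k_o/p_o)$ and $\eta_i=\iota(\eps_i)$.
Then $\sum_ip_iv_i=0$, $\eta_i^2=0$, and $\Gamma(v,\eta)$ is the given point.
Finally $Q=0$ because $\sum_ik_{ij}=0$.

(b) The entries $c_{ij}$, $e_{ij}$ of $\Gamma$ are harmonic, and $\Delta k_{ij}=-m(p_i+p_j)$
for $i\neq j$. Thus $\Delta\phi=-m\sum_{i,j}p_iD_{k_{ij}}$, which is zero by \eqref{eq:dsum}.
Conversely, by \eqref{eq:gamma} every invariant has the form $\ell\circ\phi+\const\cdot Q$,
and $Q$ is not harmonic.

(c) Since $\Delta\phi=0$, the chain rule says that $\Delta$ acts on $f$ by the symbol
$\sum_ip_i^{-1}(\p_{v_i}\phi)^2$. Here
\[
\p_{v_i}\phi=\textstyle\sum_j\big(p_ip_j(v_j-v_i)D_{k_{ij}}
+p_i\eta_jD_{c_{ij}}-p_j\eta_iD_{c_{ji}}\big)=z_i^\perp
\]
where $z_i=p_ix_i-x_i^+k_i-y_i^+\eps_i$. Since $z_i^+=0$, we have $(z_i^\perp)^2=z_i^2$.
On shell, $k_i^2=k_i\cdot\eps_i=\eps_i^2=0$, and comparison with \eqref{eq:G} gives
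\[
\textstyle\sum_ip_i^{-1}z_i^2
=\sum_i\big(p_ix_i^2-2(k_i\cdot x_i)x_i^+-2(\eps_i\cdot x_i)y_i^+\big)=2G^+=2C_p
\qedhere
\]
\end{proof}

%=====================================================================
\section{Recursion for the amplitudes}\label{sec:rec}

We recall the definition of the amplitudes from \cite{nr}, writing $f_I$ for both theories.
A \emph{channel} is an unordered decomposition $I=J\sqcup K$ with $|J|,|K|\geq2$. For YM we
also require $J$ and $K$ to be intervals in the cyclic order. Put
\[
\xi=\textstyle\sum_{j,j'\in J}k_{jj'}
\qquad \JB=J\sqcup\{\bullet\} \qquad \KB=K\sqcup\{\bullet\}
\]
For YM, the new leg $\bullet$ takes the place of the omitted interval.

Take a point of $C(I)$ with $\xi=0$, and auxiliary variables $c_{j\bullet}$, $e_{j\bullet}$
for $j\in J$ with $\sum_jc_{j\bullet}=0$. They determine a point of $C(\JB)$, obtained by
keeping all entries with both indices in $J$ and setting
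\[
k_{\bullet j}=-\textstyle\sum_{j'\in J}k_{j'j}
\qquad
c_{\bullet j}=-\textstyle\sum_{j'\in J}c_{j'j}
\]
The same is done for $K$, with its own auxiliary variables. The contraction operator is
\[
U=\sum_{j\in J,\,l\in K}\big(k_{jl}D_{c_{j\bullet}}D_{c_{l\bullet}}
+c_{jl}D_{c_{j\bullet}}D_{e_{l\bullet}}+c_{lj}D_{e_{j\bullet}}D_{c_{l\bullet}}
+e_{jl}D_{e_{j\bullet}}D_{e_{l\bullet}}\big)
\]
Its derivatives are those of $C(\JB)$ and $C(\KB)$. They act only on the auxiliary variables.

\begin{definition}[Recursion]\label{def:rec}
The amplitudes are rational functions $f_I$ on $C(I)$, for $|I|\geq3$, such that:
\begin{itemize}
\item \emph{Base case.} If $I=\{1,2,3\}$ then $f_I=(c_{12}e_{31}+c_{23}e_{12}+c_{31}e_{23})^h$.
\item \emph{Symmetry.} The $f_I$ are compatible with all bijections of index sets,
which for YM must preserve the cyclic order.
\item \emph{Gauge invariance and homogeneity.} $X_if_I=Y_if_I=Zf_I=0$ for all $i\in I$.
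\item \emph{Poles and residues.} $f_I$ is a polynomial divided by the product of the $\xi$
over all channels. In particular it is polynomial in $c$ and $e$. For each channel,
\begin{equation}\label{eq:res}
\xi f_I=\const\cdot U^h\big(f_\JB f_\KB\big) \qquad\text{along $\xi=0$}
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
The proof uses only the last two properties, and the constants in \eqref{eq:res} are
arbitrary. We do not need to know that the solution is unique.
\end{remark}

%=====================================================================
\section{Some commutators}\label{sec:comms}

The two identities below follow from \cite[Section 5]{nr}. We derive both at once from the
gauge variation of $G$. In this section, some $p_i$ may be zero.

\begin{lemma}\label{lemma:comms}
Let $n\geq3$ and $\sum_jp_j=0$. If $X_if=Y_if=Zf=0$, then
\[
X_i(C_pf)=-p_iB_if \qquad X_i(B_if)=-2A_if
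\]
\end{lemma}

\begin{proof}
Extend the derivation $\adX=[X_i,-]$ to $W$-valued symbols by $\adX k_j=0$ and
$\adX\eps_j=\delta_{ij}k_i$. By \eqref{eq:dops}, this is compatible with the pairing. Abbreviate
\[
a_j=\tfrac{1}{n-2}D_{c_{ji}} \qquad b_j=\tfrac{1}{n-1}D_{e_{ij}} \qquad
w=\textstyle\sum_j(a_jk_j+b_j\eps_j)
\]
A constant vector field $D$ has
$\adX D=-\sum_r\big((Dk_{ri})D_{c_{ri}}+(Dc_{ir})D_{e_{ir}}\big)$.
So \eqref{eq:dops} and \eqref{eq:dsum} give $\adX D_{e_{jl}}=0$ and
\begin{align*}
\adX D_{c_{jl}} &= -\delta_{ij}D_{e_{il}}+(1-\delta_{jl})b_l\\
\adX D_{k_{jl}} &= -\delta_{ij}D_{c_{li}}-\delta_{il}D_{c_{ji}}+(1-\delta_{jl})(a_j+a_l)
\end{align*}
Inserting this into $x_j$, $y_j$ and using $\sum_{l\neq j}k_l=-k_j$, we get
\[
\adX x_j=-\delta_{ij}y_i+w-(2a_jk_j+b_j\eps_j) \qquad \adX y_j=-b_jk_j
\]
Accordingly, the variation of the right hand side of \eqref{eq:G} has three parts:
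\begin{itemize}
\item Varying $\eps_i$ by $k_i$ and $x_i$ by $-y_i$. The terms $\pm(x_i\cdot y_i)k_i$ and
$\pm(k_i\cdot x_i)y_i$ cancel, which leaves
$(k_i\cdot y_i)x_i-y_i^2\eps_i+(\eps_i\cdot y_i)y_i$.
\item Varying every $x_j$ by $w$. This gives $-(Z+s)w$ plus
\[
\textstyle\sum_j\big((x_j\cdot w)k_j-(k_j\cdot w)x_j+(y_j\cdot w)\eps_j-(\eps_j\cdot w)y_j\big)
\]
The sum is zero because the tensor $\sum_j(k_j\otimes x_j+\eps_j\otimes y_j)$ is symmetric.
\item Varying $x_j$ by $-2a_jk_j-b_j\eps_j$ and $y_j$ by $-b_jk_j$. Use
$k_j^2=k_j\cdot\eps_j=\eps_j^2=0$. The terms $\pm(k_j\cdot x_j)k_j$, $\pm(\eps_j\cdot x_j)k_j$
and $\pm(k_j\cdot x_j)\eps_j$ cancel, which leaves
$-\big(2a_j(k_j\cdot y_j)+b_j(\eps_j\cdot y_j)\big)\eps_j$.
\end{itemize}
Altogether, as an identity of $W$-valued symbols,
\begin{multline*}
B_ik_i+\textstyle\sum_j\big([X_i,\Ct_j]k_j+[X_i,B_j]\eps_j\big)\\
=X_ix_i-2A_i\eps_i+(Y_i+h)y_i-(Z+s)w-\textstyle\sum_j\big(2a_jX_j+b_j(Y_j+h)\big)\eps_j
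\end{multline*}
Since $a_i=b_i=0$, the coefficient of $\eps_i$ reads $[X_i,B_i]=-2A_i$. This proves the second
claim. The $+$ component reads
\[
p_iB_i+[X_i,C_p]=\textstyle\sum_{j\neq i}p_j
\big(D_{k_{ij}}X_i+D_{c_{ji}}(Y_i+h)-\tfrac{1}{n-2}D_{c_{ji}}(Z+s)\big)
\]
Apply this to $f$ using \eqref{eq:order}. We have
$[X_i,D_{k_{ij}}]=(\frac{1}{n-2}-1)D_{c_{ji}}$ and $[Y_i,D_{c_{ji}}]=[Z,D_{c_{ji}}]=-D_{c_{ji}}$.
So the $j$-th term on the right gives
\[
p_j\big(\tfrac{1}{n-2}-1+(h-1)-\tfrac{s-1}{n-2}\big)D_{c_{ji}}f
\]
which is zero by \eqref{eq:s}. This proves the first claim.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{theorem:main}}\label{sec:proof}

Call $p$ \emph{generic} if $\sum_ip_i=0$ but no sum over a proper nonempty subset of $I$
vanishes. The following lemma is the inductive part of the proof.

\begin{lemma}[Absence of poles]\label{lemma:key}
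Let $I=J\sqcup K$ be a channel, and suppose Theorem \ref{theorem:main} holds for $\JB$ and $\KB$.
If $p$ is generic, then $C_pf_I$ has no pole along $\xi=0$.
\end{lemma}

\begin{proof}
Put $p_J=\sum_{j\in J}p_j$. Apply Section \ref{sec:kinematic} also to $\JB$ with
$p_\bullet=-p_J$ and to $\KB$ with $p_\bullet=p_J$, using the same $V$. We mark the resulting
objects with subscripts $J$ and $K$. Remove the translations in $H_J$ and $H_K$ by setting
$v_\bullet=0$. Remove them in $H$ by requiring $\sum_{j\in J}p_jv_j=0$, so that also
$\sum_{l\in K}p_lv_l=0$. Then
\[
H=H_J\oplus H_K \qquad Q=Q_J+Q_K \qquad \Delta=\Delta_J+\Delta_K
\]
Since $\sum_{j\in J}k_j=(p_J,0,-\tfrac12Q_J)$, we have $\xi\circ\phi=-p_JQ_J$ on shell.
Let $\Sigma$ be the set of on-shell points with $Q_J=Q_K=0$. By Lemma \ref{lemma:lap}(a),
$\phi$ maps $\Sigma$ onto the hyperplane $\xi=0$.

Write $\theta$ and $\theta'$ for the vectors $\eta_\bullet$ of $\JB$ and $\KB$. They range over
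all of $V$. The functions $F_J=f_\JB\circ\phi_J$ and $F_K=f_\KB\circ\phi_K$ are homogeneous
polynomials of degree $h$ in $\theta$ and $\theta'$ respectively. Hence
\[
R=(\p_\theta\cdot\p_{\theta'})^h\,F_JF_K
\]
is a function on $H\times V^I$. It is a rational expression in two kinds of quantities:
the components of $\phi_J$, $\phi_K$ that do not involve $\theta$, $\theta'$; and the products
of $v_j$ or $\eta_j$ with $v_l$ or $\eta_l$, for $j\in J$ and $l\in K$.
All of these are invariants, since with our normalization each $v_i$ is a linear combination of
differences. All are harmonic for $\Delta_J+\Delta_K$. By Lemma \ref{lemma:lap}(b),
\[
R=r\circ\phi
\]
for a rational function $r$ on $C(I)$. The denominators come from the channels of $\JB$ and
$\KB$. By Lemma \ref{lemma:lap}(a) for these two sets, none of them vanishes identically on
$\Sigma$. So $r$ has no pole along $\xi=0$. We claim that
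\begin{subequations}
\begin{align}
r&=U^h(f_\JB f_\KB) &&\text{along $\xi=0$}\label{eq:claim1}\\
C_pr&=0 &&\text{along $\xi=0$}\label{eq:claim2}\\
C_p(r/\xi)&=(C_pr)/\xi &&\text{on $C(I)$}\label{eq:claim3}
\end{align}
\end{subequations}
These imply the lemma. Indeed, by \eqref{eq:res} and \eqref{eq:claim1}, $f_I$ is
$\const\cdot r/\xi$ plus a function without pole along $\xi=0$.
By \eqref{eq:claim2} and \eqref{eq:claim3}, $C_p(r/\xi)$ has no pole there.
\step
\emph{Proof of \eqref{eq:claim1}.}
Fix a point of $\Sigma$. For $\JB$ we then have
$k_\bullet=(p_\bullet,0,0)=-\sum_{j\in J}k_j$. So $\phi_J$ is the point of $C(\JB)$ described in
Section \ref{sec:rec}, with auxiliary variables $c_{j\bullet}=p_jv_j\cdot\theta$ and
$e_{j\bullet}=\eta_j\cdot\theta$. Let
\[
y=\textstyle\sum_{j\in J}(k_jD_{c_{j\bullet}}+\eps_jD_{e_{j\bullet}})
\]
be the vector $y_\bullet$ for $\JB$, and let $y'$ be the one for $\KB$. Their components are
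commuting constant vector fields in the auxiliary variables. By the chain rule, $\p_\theta$ acts
as $y^\perp$. Also $X_\bullet=k_\bullet\cdot y=p_\bullet y^-$, so $y^-$ annihilates $f_\JB$.
The same holds for $y'$ and $f_\KB$. Thus the last two terms of \eqref{eq:lc} do not contribute
to $U^h=(y\cdot y')^h$ acting on $f_\JB f_\KB$. This gives \eqref{eq:claim1}.

For the same reason, $\p_\theta^2$ acts on $f_\JB$ as $y^2=2A_\bullet$, and likewise for $\KB$.
By the hypothesis of the lemma,
\begin{equation}\label{eq:trace}
\p_\theta^2F_J=\p_{\theta'}^2F_K=0 \qquad\text{on $\Sigma$}
\end{equation}
\step
\emph{Proof of \eqref{eq:claim2}.}
By Lemma \ref{lemma:lap}(c), we must show that
\[
\Delta R=(\p_\theta\cdot\p_{\theta'})^h\big((\Delta_JF_J)F_K+F_J(\Delta_KF_K)\big)
\]
vanishes on $\Sigma$. At a point of $\Sigma$, the function $\Delta_JF_J$ is a homogeneous
polynomial of degree $h$ in $\theta$. It vanishes whenever $\theta^2=0$, by the hypothesis and
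Lemma \ref{lemma:lap}(c) for $\JB$. If $h=1$, it is therefore zero. If $h=2$, it is a multiple
of $\theta^2$, and
\[
(\p_\theta\cdot\p_{\theta'})^2(\theta^2F_K)=2\p_{\theta'}^2F_K=0
\]
by \eqref{eq:trace}. The term with $\Delta_KF_K$ vanishes in the same way.
\step
\emph{Proof of \eqref{eq:claim3}.}
Let $\mu=|J|-1$ and $\nu=|K|-1$, so that $\dim H_J=\mu m$ and $\dim H_K=\nu m$. Then
\[
\zeta=\nu Q_J-\mu Q_K
\]
is a harmonic invariant. On shell it equals $(\mu+\nu)Q_J$. By Lemma \ref{lemma:lap}(a) and (b),
it is everywhere equal to a nonzero constant multiple of $\xi\circ\phi$.
By \eqref{eq:s}, $R$ is homogeneous of degree $2+(h-2)\mu$ on $H_J$ and of degree
$2+(h-2)\nu$ on $H_K$. Hence
\begin{align*}
\nabla\zeta\cdot\nabla R
&=2\nu\big(2+(h-2)\mu\big)R-2\mu\big(2+(h-2)\nu\big)R=4(\nu-\mu)R\\
\nabla\zeta\cdot\nabla\zeta
&=4\nu^2Q_J+4\mu^2Q_K=4(\nu-\mu)\zeta+4\mu\nu Q
\end{align*}
Since $\Delta\zeta=0$, the quotient rule gives
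\[
\Delta\frac{R}{\zeta}
=\frac{\Delta R}{\zeta}-\frac{2\,\nabla\zeta\cdot\nabla R}{\zeta^2}
+\frac{2R\,\nabla\zeta\cdot\nabla\zeta}{\zeta^3}
=\frac{\Delta R}{\zeta}+\frac{8\mu\nu\,QR}{\zeta^3}
\]
The last term vanishes on shell. Now \eqref{eq:claim3} follows from Lemma \ref{lemma:lap}(c),
applied to $r/\xi$ and to $r$, together with Lemma \ref{lemma:lap}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $n\geq3$, assume the theorem for all smaller index sets, and write $f=f_I$.
The denominator of $C_pf$ is a product of powers of the $\xi$. For generic $p$,
Lemma \ref{lemma:key} therefore shows that $C_pf$ is a polynomial. This includes the case $n=3$,
where there are no channels. The generic $p$ span the hyperplane $\sum_ip_i=0$, so $C_pf$ is a
polynomial for every $p$ in that hyperplane.

Let $j\neq l$ and $u=(\Ct_j-\Ct_l)f$. Every term of $\Ct_j$ and $\Ct_l$ lowers the degree in the
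momenta by two and preserves the degree in each polarization. So the polynomial $u$ has degree
$s-2\leq0$ in the momenta, which means that it depends on $e$ only. Choose $i\neq j,l$.
By Lemma \ref{lemma:comms} with $p_i=0$,
\[
0=X_iu=\textstyle\sum_{a\neq i}c_{ia}D_{e_{ia}}u
\]
The $c_{ia}$ with $a\neq i$ are linearly independent on $C(I)$, since they lie in different
columns of $c$ and $n\geq3$. Hence $D_{e_{ia}}u=0$ for all $a$, and $u$ does not depend on the
polarization of leg $i$. But $u$ is homogeneous of degree $h>0$ in that polarization. So $u=0$.

It follows that $C_pf=0$ for all $p$, and in particular $C_if=0$ for all $i\in I$.
Taking $p_i\neq0$ in the first identity of Lemma \ref{lemma:comms} gives $B_if=0$.
The second identity then gives $A_if=0$.
\end{proof}

%=====================================================================
\end{document}
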